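\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\ep}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\Ts}{\Theta^{\rm sim}}
\newcommand{\zin}{z_{\rm in}}
\newcommand{\pattern}{BL\text{-}R_1\text{-}CD\text{-}R_3}

\begin{document}

\title{\Large\bf A Short Proof of the Stability of the Four-Wave Pattern for the Inflow Problem of Full Compressible Navier-Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Qin and Wang proved that a weak superposition of a transonic boundary layer, a 1-rarefaction wave, a viscous contact wave and a 3-rarefaction wave is asymptotically stable for the inflow problem of the full compressible Navier-Stokes equations. We give a shorter proof of the whole theorem. The heat kernel estimate for the contact wave is replaced by a space-time Hardy inequality with weight $(1+t+x^2)^{-1}$, which follows from two pointwise identities. A cutoff makes the boundary data of the perturbation vanish, and the wave interactions are measured by one double integral.
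\end{abstract}

{\bf AMS SC2020:} 35Q35, 35B40, 76N06

\section{Introduction}

A viscous, heat-conducting ideal gas on the half line $\mathbf R_+=(0,\infty)$ is described in Eulerian coordinates by
\begin{equation}\label{euler}
\begin{cases}
\rho_t+(\rho u)_x=0,\\
(\rho u)_t+(\rho u^2+p)_x=\mu u_{xx},\\
\big[\rho(e+\frac12u^2)\big]_t+\big[\rho u(e+\frac12u^2)+pu\big]_x=(\kappa\theta_x+\mu uu_x)_x .
\end{cases}
\end{equation}
The unknowns are the density $\rho>0$, the velocity $u$ and the temperature $\theta>0$. The pressure is $p=R\rho\theta$ and the internal energy is $e=c_v\theta$, where $c_v=R/(\gamma-1)$. The numbers $R,\mu,\kappa>0$ and $\gamma>1$ are constants. In the \emph{inflow problem} the initial data tend to a state $(\rho_+,u_+,\theta_+)$ at infinity, and
\[
(\rho,u,\theta)|_{x=0}=(\rho_-,u_-,\theta_-),\qquad u_->0 .
\]

According to Matsumura \cite{M}, the solution should approach a Riemann solution of the Euler equations, joined to the boundary by a stationary boundary layer (BL-solution) when necessary. Matsumura and Nishihara \cite{MN} proved results of this kind for isentropic flow. For \eqref{euler}, Huang, Li and Shi \cite{HLS} treated a subsonic layer followed by a 3-rarefaction wave, and Qin and Wang \cite{QW09} added a viscous contact wave. In \cite{QW11} Qin and Wang settled the transonic case. There the layer decays only algebraically, a 1-rarefaction wave stays attached to it, and four waves are present. More recently, Wang, Yang and Yu \cite{WYY} constructed large layers, and Huang, Kang, Lee and Oh \cite{HKLO} treated, for $1<\gamma\le2$, the pattern with a viscous shock in place of the 3-rarefaction wave.

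The main obstacle in \cite{QW11} comes from the contact wave. In Lagrangian coordinates it produces the term
\[
\iint (1+t)^{-1}e^{-cx^2/(1+t)}|f|^2\,dx\,dt
\]
in the energy estimate for the perturbation $f$, and an $L^2$ bound on $f$ misses this integral by a logarithm. The usual remedy is the heat kernel estimate of Huang, Li and Matsumura \cite{HLM}. It is used in \cite{QW11}, and such Gaussian-weighted estimates also underlie later work on composite waves, for example \cite{HW,KVW,Chen}. The purpose of this paper is to prove the theorem of \cite{QW11} in a more direct way.

Put $v=1/\rho$, $z=(v,u,\theta)$ and $\sigma=-u_-/v_-<0$. In Lagrangian coordinates the problem reads
\begin{equation}\label{ns}
\begin{cases}
v_t=u_x,\quad \cL(z)=0,& t>0,\ x>\sigma t,\\
z(t,\sigma t)=z_-,\quad z(0,x)=\zin(x)\to z_+\ \text{ as }x\to\infty,
\end{cases}
\end{equation}
where $p=R\theta/v$ and
\[
\cL(z)=\Big(u_t+p_x-\mu\Big(\frac{u_x}{v}\Big)_x,\ \ c_v\theta_t+pu_x-\kappa\Big(\frac{\theta_x}{v}\Big)_x-\mu\frac{u_x^2}{v}\Big).
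\]
The entropy is $s=c_v\ln\theta+R\ln v$, and the acoustic speeds are $\lambda_3=-\lambda_1=\sqrt{R\gamma\theta}/v$. For a right state $z_r$ we use the following wave curves.

\begin{itemize}
\item Transonic boundary layer curve, for $u_r=\sqrt{R\gamma\theta_r}$, with the arc $\Sigma$ of Lemma \ref{BL}:
\[
BL(z_r)=\{z:\ u/v=u_r/v_r,\ (u,\theta)\in\Sigma(z_r)\}.
\]
\item Contact curve: $CD(z_r)=\{z:\ u=u_r,\ p=p_r\}$.
\item Rarefaction curves, $i=1,3$:
\[
R_i(z_r)=\Big\{z:\ s=s_r,\ u=u_r-\int_{v_r}^v\lambda_i(\eta,s_r)\,d\eta,\ \lambda_i(z)\le\lambda_i(z_r)\Big\}.
\]
\end{itemize}
We write $z_-\in\pattern(z_+)$ if there are states $z_*,z_m,z^*$ with $u_*=\sqrt{R\gamma\theta_*}$ and
\[
z_-\in BL(z_*),\quad z_*\in R_1(z_m),\quad z_m\in CD(z^*),\quad z^*\in R_3(z_+).
\]
The theorem says that the superposition of these four waves is stable under small $H^1$ perturbations when $\delta=|z_+-z_-|$ is small. Our proof differs from that of \cite{QW11} in three places.

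\begin{enumerate}
\item \emph{The contact wave.} The weight $K=(1+t+x^2)^{-1}$ satisfies
\begin{equation}\label{div}
K=\partial_t\big(2(1+t)K\big)+\partial_x(xK).
\end{equation}
This is the identity behind Hardy's inequality, written for parabolic dilations. We apply it to the exact entropy difference, whose equation has no hyperbolic flux. One more identity controls the pressure and the velocity. This replaces the heat kernel lemma. It also avoids the cubic term that arises in \cite{QW11} from using the linearized entropy, and that has to be removed there by a second substitution of the equations.
\item \emph{The boundary.} We cut off the contact wave near the boundary without violating the mass equation. The perturbation then vanishes there. One trace term is left in place of the five boundary estimates that \cite{QW11} takes from \cite{QW09}.
\item \emph{The interactions.} The twelve interaction estimates of \cite{QW11} are replaced by bounds on one double integral. The energy estimates use only two norms of the total error, and they close without Gronwall's inequality.
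\end{enumerate}

Several ideas are borrowed. The separate treatment of a thermal and an acoustic component, and the use of a primitive of the weight for the latter, are due to \cite{HLM}; the acoustic multiplier is of Morawetz type \cite{Mo}. Pressure, velocity and entropy are also estimated separately, with Gaussian weights, in the work of Huang, Li, Wu and Xu \cite{HLWX} on planar contact waves. The double integral is modelled on Glimm's interaction potential \cite{G}. The relative entropy is the one used in \cite{QW11}, the use of a Hardy-type bound for the layer goes back to \cite{NK}, and the estimate of $v_x$ is Kanel's \cite{Ka}. We use no lemma of \cite{QW11}. The results we quote are local existence for \eqref{ns}, the center manifold theorem, and the existence of the self-similar diffusion profile that defines the contact wave.

Section 2 describes the waves and states the theorem. Section 3 contains the interaction estimates, the energy estimates and the end of the proof.

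\medskip
\noindent\emph{Notations.} We put $\tau=1+t$ and $\xi=x-\sigma t$. The derivative $\partial_t$ is taken at fixed $x$, and $\partial_x=\partial_\xi$. Function spaces refer to $\xi\in\mathbf R_+$; $\|\cdot\|$ and $\|\cdot\|_1$ are the norms of $L^2$ and $H^1$. Profiles are written $Z=(V,U,\Theta)$, with pressure $P$ and entropy $S$. The positive constants $c,C$ do not depend on $\delta$, on time, or on the solution.

\section{Preliminaries and Main Result}

In this section $\delta$ is small, and the end states of each wave lie in a fixed compact subset of $(0,\infty)^3$ and differ by $O(\delta)$. Remark \ref{strength} shows that this holds in the theorem. The gradient of each wave is bounded by a function $g_j$, where $j=0,1,2,3$ numbers the waves from left to right.

\subsection{Boundary layer solution}

Let $u_*=\sqrt{R\gamma\theta_*}$ and $u_*/v_*=-\sigma$. The BL-solution is a solution $Z^b(\xi)$ of the equations in \eqref{ns} with $Z^b(0)=z_-$ and $Z^b(\infty)=z_*$. Put $\tilde U=U^b-u_*$ and $\tilde\Theta=\Theta^b-\theta_*$. Integration of the conservation laws over $(\xi,\infty)$ gives $V^b=-U^b/\sigma$ and
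\begin{equation}\label{ode}
\begin{aligned}
\mu\tilde U'&=\tfrac{\gamma-1}{\gamma}u_*\tilde U+R\tilde\Theta+\tilde U^2,\\
(\gamma-1)\kappa\,\tilde\Theta'/U^b&=\tfrac{\gamma-1}{\gamma}u_*\tilde U+R\tilde\Theta-\tfrac{\gamma-1}{2}\tilde U^2 .
\end{aligned}
\end{equation}
The following facts are known \cite{QW09,WYY}, and the proof is short.

\begin{lemma}\label{BL}
Near $(u_*,\theta_*)$, the orbits of \eqref{ode} that stay near this point and converge to it fill an arc $\Sigma(z_*)$, which is a graph over $u\le u_*$. If $z_-\in BL(z_*)$ and $u_*-u_-\le\delta$, then
\[
U^b_x\ge0,\qquad |Z^b_x|\le Cg_0,\qquad |Z^b_{xx}|\le C\delta g_0,\qquad g_0:=\frac{\delta^2}{(1+\delta\xi)^2}.
\]
\end{lemma}

\begin{proof}
The linearization of \eqref{ode} has rank one and positive trace. By the center manifold theorem \cite{V}, there is a locally invariant $C^3$ curve $\tilde\Theta=\mathcal M(\tilde U)$, tangent to the kernel, which contains every forward orbit that stays near the equilibrium. Its size and its $C^3$ bound are locally uniform in $u_*$. Since $\mathcal M'(0)=-(\gamma-1)u_*/(R\gamma)<0$, subtracting the equations in \eqref{ode} gives, on this curve,
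\[
\tilde U'=m(\tilde U)\tilde U^2,\qquad m=\frac{(\gamma+1)/2}{\mu-(\gamma-1)\kappa\mathcal M'(\tilde U)/U^b}\in[c,C].
\]
So $\Sigma$ is the half $\tilde U\le0$, and on it $|\tilde U|\le\delta/(1+c\delta\xi)$. Finally $|Z^b_x|\le C\tilde U^2$ and $|Z^b_{xx}|\le C|\tilde U|^3$.
\end{proof}

\subsection{Viscous contact wave}

Let $z_m\in CD(z^*)$. By \cite{DP}, the problem
\[
\Theta_t=a_0(\ln\Theta)_{xx},\qquad \Theta(t,-\infty)=\theta_m,\quad\Theta(t,\infty)=\theta^*,\qquad a_0=\frac{(\gamma-1)\kappa p_m}{\gamma R^2},
\]
has a unique positive self-similar solution $\Ts(x/\sqrt\tau)$. The viscous contact wave is \cite{HXY,QW11}
\begin{equation}\label{contact}
Z^d=\Big(\frac{R\Ts}{p_m},\ u_m+k_1\frac{\Ts_x}{\Ts},\ \Ts+k_2\Ts_t\Big).
\end{equation}
The values of the constants $k_1,k_2$ vary in the literature, and we allow any fixed values. We shall work with a modification $Z_2$ of $Z^d$. Put
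\[
g_2:=\delta\tau^{-1/2}e^{-c_1x^2/\tau},
\]
where $c_1>0$ is a small constant.

\begin{lemma}\label{CD}
There is a smooth $Z_2=(V_2,U_2,\Theta_2)$, equal to $z_m$ at $\xi=0$ and tending to $z^*$ as $\xi\to\infty$, such that $\partial_tV_2=\partial_xU_2$ and
\begin{gather}
|\partial_xZ_2|\le Cg_2,\qquad|\partial_x^2Z_2|+|\partial_xU_2|\le C\tau^{-1/2}g_2,\qquad|\cL(Z_2)|\le C\tau^{-1}g_2,\label{cd1}\\
\|Z^d-Z_2\|_1\le C\delta\tau^{-1/4},\qquad\|(Z^d-Z_2)_x\|_1\le C\delta\tau^{-3/4}.\label{cd2}
\end{gather}
\end{lemma}

\begin{proof}
Let $y=x/\sqrt\tau$ and $\ell(y)=(\ln\Ts)'(y)$. Then $2a_0\ell'=-y\Ts\ell$. Hence $\ell$ has one sign, $\Ts$ lies between its end values, and $|\ell(0)|e^{-Cy^2}\le|\ell|\le|\ell(0)|e^{-cy^2}$. As $\int\ell\,dy=O(\delta)$, we get $\ell(0)=O(\delta)$. Differentiating the equation shows that each derivative of $\Ts$ in $y$ is $O(\delta e^{-cy^2})$.

Let $Z^c$ be \eqref{contact} with $k_1=(\gamma-1)\kappa/(\gamma R)$ and $k_2=0$. Then $P^c=p_m$, $V^c_t=U^c_x$, $U^c=u_m+k_1\tau^{-1/2}\ell(y)$, and
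\[
\cL(Z^c)=\big(U^c_t-\mu(U^c_x/V^c)_x,\ -\mu(U^c_x)^2/V^c\big).
\]
So \eqref{cd1} and \eqref{cd2} hold for $Z^c$. To correct the boundary value, let $\Lambda=\int_{-\infty}^x(V^c-v_m)\,dx'$, so that $\Lambda_t=U^c-u_m$. Take a smooth $\chi(\xi)$ that vanishes near $0$ and equals $1$ for $\xi\ge1$, and set
\[
Z_2=z_m+\big((\chi\Lambda)_x,\ (\chi\Lambda)_t,\ \chi(\Ts-\theta_m)\big).
\]
The mass equation holds, and $Z_2=Z^c$ for $\xi\ge1$. For $0\le\xi\le1$ we have $x^2/\tau=\sigma^2t+O(1)$. There $Z_2-Z^c$ and its derivatives up to order two are $O(\delta e^{-ct})$, which is $O(\tau^{-1}g_2)$ if $c_1$ is small. Thus \eqref{cd1} and \eqref{cd2} persist.
\end{proof}

\subsection{Rarefaction waves}

Along $R_i$ the speed $\lambda_i$ is a constant multiple of $v^{-(\gamma+1)/2}$. It is therefore a smooth parameter on the curve, and
\begin{equation}\label{mono}
du/d\lambda_i=2v/(\gamma+1)>0 .
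\end{equation}
Let $w_-\le w_+$ be the values of $\lambda_i$ at the left and right states. These states are $z_*,z_m$ for $i=1$ and $z^*,z_+$ for $i=3$. Fix $q\ge2$ (in \cite{QW11}, $q\ge14$), and let $w$ solve
\[
w_t+ww_x=0,\qquad w(0,y)=\bar w(y):=w_-+C_q(w_+-w_-)\int_0^{\max(y,0)}\eta^qe^{-\eta}\,d\eta,
\]
where $C_q^{-1}=\int_0^\infty\eta^qe^{-\eta}d\eta$. The smooth rarefaction wave $Z^{r_i}(t,x)$ is the point of the $i$-curve at which $\lambda_i=w(\tau,x+\sigma)$. It solves the Euler equations, and in particular $V^{r_i}_t=U^{r_i}_x$. Put $g_i:=w_x(\tau,x+\sigma)$.

\begin{lemma}\label{RW}
For $i=1,3$ the following hold.
\begin{enumerate}
\item[\rm(i)] $U^{r_i}_x\ge0$, \ $|Z^{r_i}_x|\le Cg_i$, \ and \ $|Z^{r_i}_{xx}|+|\cL(Z^{r_i})|\le C(g_i^2+|\partial_xg_i|)$.
\item[\rm(ii)] $0\le g_i\le\min\{C\delta,\tau^{-1}\}$ \ and \ $\|g_i\|_{L^1}+\|\partial_xg_i\|_{L^\infty}\le C\delta$.
\item[\rm(iii)] $\|\partial_xg_i\|_{L^1}\le C\delta^{1/8}\tau^{-7/8}$ \ and \ $\int_0^\infty\|\partial_xg_i\|^2dt\le C\delta$.
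\item[\rm(iv)] $Z^{r_i}$ equals its left state for $x+\sigma\le w_-\tau$, in particular at $\xi=0$. Moreover, $\int_x^\infty g_i\le C\delta e^{-(x+\sigma-w_+\tau)/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $y$ by $x+\sigma=y+\tau\bar w(y)$. Then $w(\tau,x+\sigma)=\bar w(y)$, and
\[
g_i=\frac{\bar w'(y)}{1+\tau\bar w'(y)},\qquad\partial_xg_i=\frac{\bar w''(y)}{(1+\tau\bar w'(y))^3},\qquad dx=(1+\tau\bar w'(y))\,dy .
\]
This gives (ii), and (i) follows from \eqref{mono} and the chain rule. Since $\bar w'$ first increases and then decreases, so does $g_i$. Hence $\|\partial_xg_i\|_{L^1}\le2\sup g_i\le C\delta^{1/8}\tau^{-7/8}$. Integrating first in time,
\[
\int_0^\infty\|\partial_xg_i\|^2dt\le\int_0^\infty\!\!\int_0^\infty\frac{(\bar w'')^2}{(1+\tau\bar w')^5}\,d\tau\,dy\le C\delta\int_0^\infty\Big(\frac qy-1\Big)^2y^qe^{-y}dy\le C\delta .
\]
For (iv), note that $y\le0$ if $x+\sigma\le w_-\tau$, that $w_-=\lambda_1(z_*)=\sigma$ for $i=1$, and that $w_->0$ for $i=3$. Finally, $\int_x^\infty g_i=w_+-\bar w(y)\le C\delta e^{-y/2}$ and $y\ge x+\sigma-w_+\tau$.
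\end{proof}

\subsection{Superposition of the four waves}

For $z_-\in\pattern(z_+)$ define
\[
\bar Z=(\bar V,\bar U,\bar\Theta)=Z^b+Z^{r_1}+Z^d+Z^{r_3}-z_*-z_m-z^* .
\]
The main result is \cite[Theorem 2.1]{QW11}, stated with constants that are locally uniform in $z_+$.

\begin{theorem}[Stability of the superposition]\label{main}
Let $\mathcal K\subset(0,\infty)^3$ be compact. There are $\delta_0,C>0$, depending only on $\mathcal K$ and on $R,\gamma,\mu,\kappa,q,k_1,k_2$, with the following property. Suppose that $z_+\in\mathcal K$, $z_-\in\pattern(z_+)$, $\zin(0)=z_-$, and
\[
\delta+\|\zin-\bar Z(0)\|_1\le\delta_0,\qquad\text{where }\delta=|z_+-z_-| .
\]
Then \eqref{ns} has a unique global solution such that
\begin{equation}\label{spaces}
\begin{gathered}
z-\bar Z\in C([0,\infty);H^1),\qquad(v-\bar V)_\xi\in L^2(0,\infty;L^2),\\
(u-\bar U,\theta-\bar\Theta)_\xi\in L^2(0,\infty;H^1).
\end{gathered}
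\end{equation}
The three corresponding norms are at most $C(\|\zin-\bar Z(0)\|_1+\delta^{1/8})$, and
\[
\lim_{t\to\infty}\ \sup_{\xi>0}|z-\bar Z|=0 .
\]
\end{theorem}

\begin{remark}\label{strength}
As observed in \cite{QW11}, each wave has strength $O(\delta)$. Indeed, Lemma \ref{BL} and \eqref{mono} give $0<u_-\le u_*\le u_m=u^*\le u_+$, so each of these increments is at most $\delta$. The state $z_*=(u_*v_-/u_-,\,u_*,\,u_*^2/(R\gamma))$ then lies in a fixed compact set. Since $u$ is a regular parameter on $\Sigma$, $R_1$ and $R_3$, the layer and the rarefaction waves have strength $O(\delta)$. So does the contact wave, by the triangle inequality.
\end{remark}

\section{Stability Analysis}

\subsection{Wave interaction estimates}

Put $Z_0=Z^b$, $Z_1=Z^{r_1}$, $Z_3=Z^{r_3}$, take $Z_2$ from Lemma \ref{CD}, and let
\[
Z=(V,U,\Theta)=Z_0+Z_1+Z_2+Z_3-z_*-z_m-z^* .
\]
Each $Z_j$ equals its left state at $\xi=0$. Therefore
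\begin{equation}\label{exact}
V_t=U_x,\qquad Z|_{\xi=0}=z_-,\qquad|Z-z_+|+|Z_x|+|Z_{xx}|\le C\delta .
\end{equation}

\begin{lemma}[Wave interactions]\label{inter}
The function $I=\sum_jg_j|Z-Z_j|+\sum_{i<j}g_ig_j$ satisfies
\[
\|I\|_{L^1}\le C\delta^{1/4}\tau^{-7/8},\qquad\|I\|_{L^\infty}\le C\tau^{-1/2}.
\]
\end{lemma}

\begin{proof}
Compare the waves $i<j$ with their right states and the waves $i>j$ with their left states. This gives
\begin{equation}\label{tails}
|Z-Z_j|\le C\sum_{i<j}\int_x^\infty g_i+C\sum_{i>j}\int_{\sigma t}^xg_i .
\end{equation}
Consequently
\[
\sum_j\int g_j|Z-Z_j|\,dx\le C\sum_{i<j}\cP_{ij},\qquad\cP_{ij}:=\iint_{\sigma t<y<x}g_i(x)g_j(y)\,dy\,dx .
\]
For the layer and the attached rarefaction wave, H\"older's inequality and Lemma \ref{RW}(ii) give
\[
\cP_{01}=\int\frac{\delta\,g_1}{1+\delta\xi}\,dx\le\|g_1\|_{L^8}\Big\|\frac{\delta}{1+\delta\xi}\Big\|_{L^{8/7}}\le C\delta^{1/8}\tau^{-7/8}\,\delta^{1/8}.
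\]
Every other pair is separated by a ray. Choose $c_0>0$ with $\sigma\le\lambda_1(z_m)\le-2c_0$ and $\lambda_3(z^*)\ge2c_0$. By the formulas for $g_0,g_2$ and Lemma \ref{RW}(iv), the integrals of $g_0$ and $g_1$ over $x>-c_0\tau$, of $g_2$ over $|x|>c_0\tau$, and of $g_3$ over $x<c_0\tau$ are all $O(\tau^{-1})$. So for one of the points $x_0=\pm c_0\tau$,
\[
\int_{x>x_0}g_i+\int_{x<x_0}g_j\le C\tau^{-1}.
\]
If $y<x$, then $x>x_0$ or $y<x_0$. Each $g_j$ has total integral $O(\delta)$, so $\cP_{ij}\le C\delta\tau^{-1}$.

Next, $\int g_ig_j\le C\delta\tau^{-1}$ if one index is $1$ or $3$. Also $\int g_0g_2\le\delta\cP_{02}$, because $g_0\le\delta\int_x^\infty g_0$. This proves the $L^1$ bound. For the other bound, use $g_j\le C\tau^{-1/2}$ for $j\ge1$. By \eqref{tails} this also gives $g_0|Z-Z_0|\le Cg_0\,\xi\tau^{-1/2}\le C\tau^{-1/2}$.
\end{proof}

Apart from \eqref{exact}, the next lemma is all that the energy estimates use about the waves. Set
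\[
\ep=\delta^{1/8},\qquad K=\frac1{\tau+x^2},\qquad\omega=K+\frac1{\xi^2}+\frac1{\tau^{5/4}},\qquad(U_x)_-=\max\{-U_x,0\}.
\]

\begin{lemma}\label{profile}
There is a function $\varrho\ge0$ such that $(G,H):=\cL(Z)$ satisfies $|G|+|H|\le C\varrho$, and
\begin{gather}
\|\varrho\|_{L^{4/3}(0,\infty;L^1)}+\|\varrho\|_{L^2(0,\infty;L^2)}\le C\ep,\label{rho}\\
|Z_x|^2+\tau^{-1/2}|Z_x|+|Z_{xx}|+(U_x)_-\le C(\ep\omega+\varrho).\label{weight}
\end{gather}
\end{lemma}

\begin{proof}
Take $\varrho=\varrho_0+|\partial_xg_1|+|\partial_xg_3|$ with $\varrho_0=I+\tau^{-1}g_2+g_1^2+g_3^2$. Then $\|\varrho_0\|_{L^1}\le C\delta^{1/4}\tau^{-7/8}$ and $\|\varrho_0\|_{L^\infty}\le C\tau^{-1/2}$, so $\|\varrho_0\|^2\le C\delta^{1/4}\tau^{-11/8}$. With Lemma \ref{RW}(iii) this gives \eqref{rho}.

In $\cL(Z)$ the time derivatives have constant coefficients. The other terms are smooth functions of $Z$ times $Z_x$, $Z_{xx}$, or a product of two first derivatives. Hence
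\[
\Big|\cL(Z)-\sum_j\cL(Z_j)\Big|\le C\sum_j|Z-Z_j|\big(|\partial_xZ_j|+|\partial_x^2Z_j|\big)+C\sum_{i<j}g_ig_j\le C\varrho .
\]
Moreover $\cL(Z_0)=0$, and $|\cL(Z_j)|\le C\varrho$ for $j\ge1$.

We check \eqref{weight} wave by wave. Only $Z_2$ contributes to $(U_x)_-$, and all its contributions are at most $C\tau^{-1/2}g_2\le C\delta K$. For the layer, $g_0^2+\delta g_0\le C\delta\xi^{-2}$. For $i=1,3$, $g_i^2+|\partial_x^2Z_i|\le C\varrho$. Finally, $g_0\le\delta^{4/5}\xi^{-6/5}$ and $g_1+g_3\le C\delta^{1/4}\tau^{-3/4}$. So $g_0+g_1+g_3\le C\ep\omega^{3/5}$, while $\tau^{-1/2}\le\omega^{2/5}$.
\end{proof}

\subsection{Reformulation of the problem}

Let
\[
f=(\phi,\psi,\vartheta)=z-Z,\qquad\pi=p-P,\qquad h=s-S .
\]
All of these vanish at $\xi=0$. With $\alpha=u_x/v-U_x/V$ and $\beta=\theta_x/v-\Theta_x/V$, the equations become
\begin{equation}\label{pert}
\begin{cases}
\phi_t=\psi_x,\\
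\psi_t+\pi_x=X:=\mu\alpha_x-G,\\
c_v\vartheta_t+pu_x-PU_x=Y:=\kappa\beta_x+\mu\big(u_x^2/v-U_x^2/V\big)-H .
\end{cases}
\end{equation}

Like \cite{QW11}, we rely on the standard local theory (cf.\ \cite{MN,QW09}), which does not involve the waves. If $\zin-z_+\in H^1$, $\zin(0)=z_-$, and the initial volume and temperature have a positive lower bound, then \eqref{ns} has a unique solution on some interval $[0,T_0]$ with $v,\theta>0$ and
\[
z-z_+\in C([0,T_0];H^1),\qquad(u_x,\theta_x)\in L^2(0,T_0;H^1).
\]
For given $z_\pm$, the time $T_0$ depends only on that lower bound and on a bound for $\|\zin-z_+\|_1$. (One iterates, integrating $v_t=u_x$ along the lines $x=\text{const}$ and solving two linear heat equations.) Since $Z-z_+\in C([0,\infty);H^2)$, the quantity
\[
N(T)^2=\sup_{0\le t\le T}\|f(t)\|_1^2+\int_0^T\big(\|f_x\|^2+\|(\psi_{xx},\vartheta_{xx})\|^2\big)\,dt
\]
is finite and continuous in $T$ as long as the solution exists.

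\begin{proposition}[A priori estimate]\label{apriori}
There are $\nu,C>0$ such that, if the solution exists on $[0,T]$ and $\ep\le\nu$, $N(T)\le\nu$, then
\[
N(T)\le C\big(\|f(0)\|_1+\ep\big).
\]
\end{proposition}

\subsection{Energy estimates}

Write $N=N(T)$, and let $\iint$ denote integration over $0<t<T$, $\xi>0$. For small $\nu$ we have $|f|\le1$, and $z$ stays in a fixed compact subset of $(0,\infty)^3$. Since $(\ln p,s)$ is an invertible linear function of $(\ln v,\ln\theta)$, the sizes of $f$ and $(\psi,\pi,h)$ are comparable. Put
\[
\Gamma=|f_x|+|Z_x||f| .
\]
A smooth function of $(z,Z)$ that vanishes for $z=Z$ is $O(|f|)$, and its $x$-derivative is $O(\Gamma)$. Also,
\begin{equation}\label{flux}
\Big|\alpha-\frac{\psi_x}v\Big|+\Big|\beta-\frac{\vartheta_x}v\Big|\le C|Z_x||f|,\qquad\Big|\frac{u_x^2}v-\frac{U_x^2}V-\frac{\psi_x^2}v\Big|\le C|Z_x|\big(|\psi_x|+|Z_x||f|\big).
\end{equation}

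Let
\[
Q:=c_v\Theta_t+PU_x=\kappa(\Theta_x/V)_x+\mu U_x^2/V+H .
\]
The two mass equations and $\eqref{pert}_3$ give $\Theta S_t=Q$, $\theta s_t=Q+Y$, and
\begin{equation}\label{Pt}
VP_t=(\gamma-1)Q-\gamma PU_x,\qquad vp_t=(\gamma-1)(Q+Y)-\gamma pu_x .
\end{equation}
Hence, with $a=\gamma p/v$,
\begin{equation}\label{hpi}
h_t=\frac Y\theta-\frac{\vartheta Q}{\theta\Theta},\qquad\pi_t+a\psi_x=\frac{\gamma-1}vY+O\big((|Z_x|+|Q|)|f|\big).
\end{equation}

The inequality $\|f\|_{L^\infty}^2\le2\|f\|\|f_x\|$ yields
\begin{equation}\label{L4}
\|f\|_{L^4(0,T;L^\infty)}\le CN ,
\end{equation}
so $\iint\varrho|f|\le C\ep N$ by \eqref{rho}. Define
\[
J=\iint\omega|f|^2,\qquad B=\ep J+\ep N .
\]
Here $J$ is finite, because $K\le1$ and $\|f/\xi\|\le2\|f_x\|$ by Hardy's inequality. By \eqref{weight}, the terms caused by the waves satisfy
\begin{equation}\label{bad}
\iint\Big[\big(|Z_x|^2+\tau^{-1/2}|Z_x|+|Z_{xx}|+(U_x)_-+|Q|\big)|f|^2+\varrho|f|\Big]\le CB .
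\end{equation}
The key step is to bound $J$.

\begin{lemma}[Space-time Hardy inequality]\label{hardy}
$J\le C(N^2+\ep N)$, and hence $B\le C\ep N$.
\end{lemma}

\begin{proof}
Let $D^2=N^2+B$, so that $\iint\Gamma^2\le CD^2$. Call a quantity \emph{admissible} if it is $O(D^2+DJ^{1/2})$. It suffices to show that $J$ is admissible. For then $J\le CD^2=C(N^2+\ep N+\ep J)$, and $\ep$ is small. The parts $\xi^{-2}$ and $\tau^{-5/4}$ of $\omega$ contribute at most $CN^2$ to $J$, so only $\iint K(h^2+\pi^2+\psi^2)$ remains.

We first note that $\iint\eta X$ and $\iint\eta Y$ are admissible whenever
\begin{equation}\label{test}
|\eta|\le C|f|,\qquad|\eta_x|\le C\big(\Gamma+K^{1/2}|f|\big).
\end{equation}
Indeed, $\eta$ vanishes at $\xi=0$. After one integration by parts, \eqref{flux} bounds both integrands by $C(\Gamma^2+K^{1/2}|f|\Gamma+\varrho|f|)$.

\medskip\noindent\textbf{Step 1.} \emph{The entropy.} By \eqref{div},
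\[
Kh^2=(2\tau Kh^2)_t+(xKh^2)_x-2xKhh_x-4\tau Khh_t .
\]
We have $\tau K\le1$ and $|xK|+|(\tau K)_x|\le3K^{1/2}$. The first two terms therefore integrate to $O(N^2)$, and the third to $O(DJ^{1/2})$. By \eqref{hpi}, the last term equals $\eta Y+O(|Q||f|^2)$, where $\eta=-4\tau Kh/\theta$ satisfies \eqref{test}. So $\iint Kh^2$ is admissible.

\medskip\noindent\textbf{Step 2.} \emph{The pressure and the velocity.} Let $b=\tau^{-1/2}\arctan(x/\sqrt\tau)$. Then $b_x=K$, $|b|\le2\tau^{-1/2}$ and $|b_t|\le2\tau^{-3/2}$. By the product rule and $\eqref{pert}_2$,
\begin{align*}
\frac K2(\pi^2+a\psi^2)={}&(b\pi\psi)_t+\Big(\frac b2(\pi^2+a\psi^2)\Big)_x-b_t\pi\psi\\
&-b\pi X-b\psi(\pi_t+a\psi_x)-\frac b2a_x\psi^2 .
\end{align*}
The first line integrates to $O(N^2)$. By \eqref{hpi}, the second line equals
\[
-b\pi X-\frac{(\gamma-1)b\psi}{v}Y+O\big((\tau^{-1/2}|Z_x|+|Q|)|f|^2\big)+O\big(\tau^{-1/2}|f_x||f|^2\big).
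\]
The coefficients of $X$ and $Y$ satisfy \eqref{test}, and the third term is covered by \eqref{bad}. For the last term, \eqref{L4} gives
\[
\iint\tau^{-1/2}|f_x||f|^2\le N\,\|\tau^{-1/2}\|_{L^4(0,\infty)}\|f_x\|_{L^2(0,T;L^2)}\|f\|_{L^4(0,T;L^\infty)}\le CN^3 .
\]
So $\iint K(\pi^2+\psi^2)$ is admissible.
\end{proof}

From now on every term in \eqref{bad} is $O(\ep N)$, and the remaining estimates are the usual ones. Put
\[
M=\|f(0)\|_1^2+\ep N+\ep^2 .
\]

\begin{lemma}\label{basic}
$\displaystyle\sup_{0\le t\le T}\|f\|^2+\int_0^T\|(\psi_x,\vartheta_x)\|^2dt\le CM$.
\end{lemma}

\begin{proof}
Let $\Phi(\eta)=\eta-1-\ln\eta\ge0$. The relative entropy
\[
E=\tfrac12\psi^2+c_v\vartheta+P\phi-\Theta h=\tfrac12\psi^2+R\Theta\,\Phi(v/V)+c_v\Theta\,\Phi(\theta/\Theta)
\]
is comparable to $|f|^2$. Differentiate the first expression and use \eqref{pert} and \eqref{hpi}:
\[
E_t+(\pi\psi)_x=\psi X+\frac\vartheta\theta(Y+Q)-\pi U_x+P_t\phi-\Theta_th .
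\]
Now insert $P_t$ from \eqref{Pt}, $c_v\Theta_t=Q-PU_x$, and
\[
h/c_v=\ln(p/P)+\gamma\ln(v/V)=\ln(\theta/\Theta)+(\gamma-1)\ln(v/V).
\]
The result is
\begin{equation}\label{entropy}
\begin{aligned}
E_t+(\pi\psi)_x=\psi X+\frac\vartheta\theta Y&-PU_x\big[\Phi(p/P)+\gamma\Phi(v/V)\big]\\
&+Q\big[(\gamma-1)\Phi(v/V)-\Phi(\Theta/\theta)\big].
\end{aligned}
\end{equation}
The last two terms are at most $C((U_x)_-+|Q|)|f|^2$. Integration by parts, \eqref{flux}, and $(\vartheta/\theta)_x=(\Theta\vartheta_x-\vartheta\Theta_x)/\theta^2$ give
\begin{align*}
\int\Big(\psi X+\frac\vartheta\theta Y\Big)dx\le{}&-\int\Big(\frac{\mu\Theta}{v\theta}\psi_x^2+\frac{\kappa\Theta}{v\theta^2}\vartheta_x^2\Big)dx\\
&+C\int\Big(|(\psi_x,\vartheta_x)||Z_x||f|+|Z_x|^2|f|^2+\varrho|f|\Big)dx .
\end{align*}
Integrate \eqref{entropy} up to any time $t\le T$. There is no boundary term. Young's inequality, \eqref{bad} and Lemma \ref{hardy} finish the proof.
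\end{proof}

\begin{lemma}\label{first}
$N^2\le C\big(M+M^{1/2}N+N^4\big)$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} \emph{The volume.} Let $\zeta=\mu(\ln(v/V))_x=\mu\phi_x/v+O(|Z_x||f|)$. Since $(\ln(v/V))_t=\alpha$, we have $\zeta_t=\mu\alpha_x=\psi_t+\pi_x+G$. Also $\pi_x=-p\zeta/\mu+O(|\vartheta_x|+|Z_x||f|)$. Hence
\begin{equation}\label{kanel}
\Big(\frac{\zeta^2}2-\zeta\psi\Big)_t+\mu(\psi\alpha)_x+\frac p\mu\zeta^2=\mu\psi_x\alpha+\zeta\,O\big(|\vartheta_x|+|Z_x||f|+\varrho\big).
\end{equation}
We integrate first along the lines $x=\text{const}$. A line with $x<0$ enters the domain at time $x/\sigma$, and on it $\ln(v/V)=\int_{x/\sigma}^t\alpha\,dt'$. Differentiation in $x$ shows that $\zeta$ is absolutely continuous on almost every such line, with entry value $-\mu\alpha/\sigma=-\mu\psi_x/(\sigma v_-)$. So the only boundary term is
\[
\frac{|\sigma|}2\int_0^T\zeta^2|_{\xi=0}\,dt\le C\int_0^T\|\psi_x\|\|\psi_{xx}\|\,dt\le CM^{1/2}N .
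\]
The right side of \eqref{kanel} is at most
\[
\frac p{2\mu}\zeta^2+C\big(\psi_x^2+\vartheta_x^2+|Z_x|^2|f|^2+\varrho^2\big).
\]
By \eqref{rho}, \eqref{bad} and Lemmas \ref{hardy} and \ref{basic},
\begin{equation}\label{vx}
\sup_{0\le t\le T}\|\phi_x\|^2+\int_0^T\|\phi_x\|^2dt\le C(M+M^{1/2}N).
\end{equation}

\medskip\noindent\textbf{Step 2.} \emph{The velocity and the temperature.} Let a dot denote $\partial_t+\sigma\partial_x$, the time derivative at fixed $\xi$. By \eqref{exact} and \eqref{pert},
\begin{equation}\label{heat}
\dot\psi-\frac\mu v\psi_{xx}=F_1,\qquad c_v\dot\vartheta-\frac\kappa v\vartheta_{xx}=F_2,
\end{equation}
where $F=(F_1,F_2)$ satisfies
\[
|F|\le C\big(\Gamma+|Z_{xx}||f|+\varrho+|f_x||(\psi_x,\vartheta_x)|\big).
\]
The square of the last product has integral at most $N^2\int_0^T\|(\psi_x,\vartheta_x)\|_{L^\infty}^2dt\le CN^4$. Using $|Z_{xx}|^2\le C|Z_{xx}|$, \eqref{rho}, \eqref{bad}, Lemma \ref{basic} and \eqref{vx}, we obtain
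\begin{equation}\label{F}
\iint|F|^2\le C(M+M^{1/2}N+N^4).
\end{equation}
Multiply the equations \eqref{heat} by $-\psi_{xx}$ and $-\vartheta_{xx}$. Since $\psi=\vartheta=0$ at $\xi=0$, this gives
\[
\sup_{0\le t\le T}\|(\psi_x,\vartheta_x)\|^2+\int_0^T\|(\psi_{xx},\vartheta_{xx})\|^2dt\le C\|f(0)\|_1^2+C\iint|F|^2 .
\]
Adding \eqref{vx} and Lemma \ref{basic} proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{apriori}]
In Lemma \ref{first}, absorb $M^{1/2}N$ and $\ep N$ by Young's inequality, and absorb $N^4$ by taking $\nu$ small. What remains is $N^2\le C(\|f(0)\|_1^2+\ep^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\bar Z-Z=Z^d-Z_2$, \eqref{cd2} gives $\|f(0)\|_1\le\|\zin-\bar Z(0)\|_1+C\delta$. Choose $\delta_0$ so small that $\ep\le\nu$, $N(0)<\nu$, and the bound in Proposition \ref{apriori} is at most $\nu/2$. By continuity $N(T)$ never reaches $\nu$. The local solution therefore extends to all times, it is unique, and
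\[
N(\infty)\le C\big(\|\zin-\bar Z(0)\|_1+\delta^{1/8}\big).
\]

By $\eqref{pert}_1$, \eqref{heat} and \eqref{F}, $\dot f\in L^2(0,\infty;L^2)$. Regarding $f(t)$ as a function of $\xi$, we get
\[
\|f(t)-f(t')\|_{L^\infty}^2\le CN(\infty)\|f(t)-f(t')\|\le C|t-t'|^{1/2}.
\]
Thus $\|f(t)\|_{L^\infty}$ is uniformly continuous. It belongs to $L^4(0,\infty)$ by \eqref{L4}, so it tends to zero.

Finally, $z-\bar Z=f-(Z^d-Z_2)$. By \eqref{cd2}, $Z^d-Z_2$ belongs to the spaces in \eqref{spaces} with norms $O(\delta)$, and it tends to zero uniformly. All the assertions follow.
\end{proof}

\end{document}
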